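\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\lup}[2]{\lambda_{#1}^{\uparrow}\left(#2\right)}
\newcommand{\ldown}[2]{\lambda_{#1}^{\downarrow}\left(#2\right)}

\title{An incidence matrix proof of Lew's extension of Garland's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\tilde L_k(X)$ for the weighted total Laplacian on the $k$-faces of a
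pure $d$-dimensional simplicial complex $X$, and $\lambda_i^{\uparrow}$ for the
$i$-th smallest eigenvalue of a matrix. Extending a theorem of Garland, Lew
proved that, for $0\le \ell<k\le d$,
\[
 (k-\ell)\,\lambda_i^{\uparrow}\big(\tilde L_k(X)\big)\ge
 (k+1)\,\lambda_i^{\uparrow}\Big(\bigoplus_{\eta}
 \tilde L_{k-\ell-1}(\lk(X,\eta))\Big)-(\ell+1)(d-k),
\]
where $\eta$ runs over the $\ell$-faces of $X$. We give a short proof of this
inequality, of its version for arbitrary weighted complexes, and of the
resulting bound on Betti numbers. We write the Laplacian, up to similarity, as
$A^{\top}A$, and pass to links by deleting rows and columns of the factor $A$.
The inequality then comes from counting the common vertices of three faces. The
count does not involve the values of the entries of $A$, so it applies to every
real matrix supported on the same incidences.
\end{abstract}

\section{Introduction}

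All matrices below are real, with rows and columns indexed by finite, possibly
empty, sets. If $M$ is similar to a symmetric matrix, then $\Spec(M)$ is its
multi-set of eigenvalues, which we list in increasing order as
$\lup{1}{M}\le\lup{2}{M}\le\cdots$ and in decreasing order as
$\ldown{1}{M}\ge\ldown{2}{M}\ge\cdots$. The block diagonal matrix with blocks
$M_\eta$ is written $\bigoplus_\eta M_\eta$. An empty block contributes no
eigenvalues to it.

Consider a finite simplicial complex $X$ whose vertices are linearly ordered.
We write $X(k)$ for its set of faces with $k+1$ vertices, so that
$X(-1)=\{\emptyset\}$. When a face $\beta$ arises from a face $\alpha$ by adding
one vertex $u$, put $(\beta:\alpha)=(-1)^{|\{v\in\beta:\,v<u\}|}$. The
\emph{boundary matrix} $\partial_k\in\R^{X(k-1)\times X(k)}$ has the entry
$(\beta:\alpha)$ at each position $(\alpha,\beta)$ with $\alpha\subset\beta$,
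and zeros elsewhere. Given weights $w:X\to\R_{>0}$, let $W_k$ be the diagonal
matrix of the weights of the $k$-faces. For $k\ge0$, the \emph{total Laplacian}
is
\begin{equation}\label{eq:laplacian}
 L_k(X;w)=W_k^{-1}\partial_{k+1}W_{k+1}\partial_{k+1}^{\top}
          +\partial_k^{\top}W_{k-1}^{-1}\partial_kW_k
 \in\R^{X(k)\times X(k)}.
\end{equation}
The two summands are the \emph{upper} and \emph{lower Laplacians}. The upper
one is denoted by $L_k^+(X;w)$, and is zero when $X(k+1)$ is empty.

Suppose that $X$ is \emph{pure of dimension $d$}, meaning that every face lies
in a $d$-face. Its \emph{standard weights} assign to each face the number of
$d$-faces containing it, and $\tilde L_k(X)$ stands for the total Laplacian with
these weights. The \emph{link} of a face $\eta$ is the complex
$\lk(X,\eta)=\{\sigma\setminus\eta:\ \eta\subset\sigma\in X\}$. Garland
\cite{garland} bounded the smallest eigenvalue of $\tilde L_k(X)$ from below in
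terms of the links of $X$ (see also \cite{papikian}). His bound is the case
$i=1$ of the following theorem.

\begin{theorem}[Lew {\cite[Theorem 1.3]{lew}}]\label{thm:pure}
If $X$ is pure of dimension $d$, $0\le\ell<k\le d$ and $1\le i\le|X(k)|$, then
\[
 (k-\ell)\,\lup{i}{\tilde L_k(X)}\ge
 (k+1)\,\lup{i}{\bigoplus_{\eta\in X(\ell)}\tilde L_{k-\ell-1}(\lk(X,\eta))}
 -(\ell+1)(d-k).
\]
\end{theorem}

The theorem yields a bound on the reduced homology
$\tilde H_k(X;\R)=\ker\partial_k/\operatorname{im}\partial_{k+1}$.

\begin{corollary}[Lew {\cite[Corollary 1.4]{lew}}]\label{cor:pure}
If $X$ is pure of dimension $d$ and $0\le\ell<k\le d$, then
\[
 \dim\tilde H_k(X;\R)\le\sum_{\eta\in X(\ell)}
 \left|\left\{\lambda\in\Spec\big(\tilde L_{k-\ell-1}(\lk(X,\eta))\big):\
 \lambda\le\frac{(\ell+1)(d-k)}{k+1}\right\}\right|.
\]
\end{corollary}

This contains Garland's vanishing theorem and, for $\ell=k-1$, an earlier bound
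of Hino and Kanazawa \cite[Theorem 2.5]{hino}.

The purpose of this paper is to give a simpler proof of these results, including
their versions for arbitrary weights. The point is that
Theorem~\ref{thm:pure} depends on the Laplacian only through the zero pattern of
a factor. Call $A$ a \emph{$k$-incidence matrix} on $X$ if its columns are
indexed by $X(k)$, its rows are indexed by $X(k-1)\cup X(k+1)$, and
$A_{\rho,\sigma}=0$ unless $\rho$ and $\sigma$ are comparable under inclusion.
The remaining entries are arbitrary real numbers. For $\eta\in X$, let $A_\eta$
be the submatrix formed by the rows and columns whose indices contain $\eta$.

\begin{lemma}\label{lem:main}
Let $0\le\ell<k\le\dim X$, let $A$ be a $k$-incidence matrix on a simplicial
complex $X$, and put $r(\sigma)=\sum_{\rho\in X(k+1)}A_{\rho,\sigma}^2$ for
$\sigma\in X(k)$. For every $1\le i\le|X(k)|$,
\begin{align*}
 (k-\ell)\,\lup{i}{A^{\top}A}&\ge
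 (k+1)\,\lup{i}{\bigoplus_{\eta\in X(\ell)}A_\eta^{\top}A_\eta}
 -(\ell+1)\max r,\\
 (k-\ell)\,\ldown{i}{A^{\top}A}&\le
 (k+1)\,\ldown{i}{\bigoplus_{\eta\in X(\ell)}A_\eta^{\top}A_\eta}
 -(\ell+1)\min r.
\end{align*}
\end{lemma}

For a suitable $A$, the matrices $A^{\top}A$ and $A_\eta^{\top}A_\eta$ are
similar to the Laplacians of $X$ and of $\lk(X,\eta)$, and the first inequality
becomes Theorem~\ref{thm:pure}.

For comparison, the proof in \cite{lew} computes the entries of the upper and
lower Laplacians of $X$ and of its links, reconciles them by means of three sign
lemmas, establishes a separate identity for each of the two operators, and
concludes with an interlacing lemma and Weyl's inequality. The cochain
treatments of Garland's method \cite{ballmann,oppenheim} also need separate
identities for the two operators. Here no entry of a Laplacian is computed.
Since we localize $A$ before forming $A^{\top}A$, each local quadratic form is a
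partial sum of the global one, and a single count handles both operators. Signs
enter only in the one-line identity \eqref{eq:sign}, and the only eigenvalue
tool is the min-max theorem.

\begin{remark}
Summing quadratic forms over links is Garland's idea, and the comparison of all
eigenvalues with those of a direct sum is Lew's. For Laplacians, the identity
\eqref{eq:count} below is known: it is equivalent to the sum of Propositions 4.3
and 4.4 of \cite{lew}. Our contribution is its direct proof, for arbitrary
entries. Two earlier arguments, both for links that are graphs, also work with
the faces above $\eta$ in place of the link. Gundert and Wagner
\cite[Section 3]{gundert} restrict the upper Laplacian to these faces. Babson
and Welker \cite{babson} build local complexes on them, and count common lower
faces in posets satisfying an orientation axiom. The factor of the Laplacian
that we use is a block column of the discrete Dirac operator
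\cite{knill,baccini}.
\end{remark}

Section~\ref{sec:prelim} recalls the min-max theorem and factors the Laplacian.
Lemma~\ref{lem:main} is proved in Section~\ref{sec:local}. In
Section~\ref{sec:garland} we apply it with arbitrary weights, record the
corresponding upper bounds, and read off Theorem~\ref{thm:pure} and
Corollary~\ref{cor:pure}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Eigenvalues of symmetric matrices}

The \emph{Rayleigh quotient} of a symmetric matrix $M$ at a vector $x\ne0$ is
$R_M(x)=x^{\top}Mx/\|x\|^2$, where $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}[Courant--Fischer; see {\cite[Theorem 4.2.6]{horn}}]
\label{thm:minmax}
For a symmetric $n\times n$ matrix $M$ and $1\le i\le n$,
\[
 \lup{i}{M}=\min_{U}\ \max_{0\ne x\in U}R_M(x)
 \qquad\text{and}\qquad
 \ldown{i}{M}=\max_{U}\ \min_{0\ne x\in U}R_M(x),
\]
where $U$ ranges over the $i$-dimensional subspaces of $\R^n$.
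\end{theorem}

\subsection{Weighted Laplacians}

For a complex $X$ with weights $w$, and $k\ge 0$, put
\[
 A_k(X;w)=
 \begin{pmatrix}
  W_{k-1}^{-1/2}\,\partial_k\,W_k^{1/2}\\[3pt]
  W_{k+1}^{1/2}\,\partial_{k+1}^{\top}\,W_k^{-1/2}
 \end{pmatrix}.
\]
This is a $k$-incidence matrix, and one rule describes both of its blocks. If a
row index and a column index are comparable, with $\alpha$ the smaller and
$\beta$ the larger of the two, then the entry in that position is
\begin{equation}\label{eq:entry}
 (\beta:\alpha)\sqrt{w(\beta)/w(\alpha)}.
\end{equation}
Block multiplication and \eqref{eq:laplacian} give
\begin{equation}\label{eq:factor}
 A_k(X;w)^{\top}A_k(X;w)=W_k^{1/2}\,L_k(X;w)\,W_k^{-1/2}.
\end{equation}
Thus $L_k(X;w)$ is similar to a positive semi-definite matrix. The following
classical fact is needed only for the bounds on homology.

\begin{lemma}[Eckmann \cite{eckmann}]\label{lem:eckmann}
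For all weights $w:X\to\R_{>0}$ and all $k\ge0$, we have
$\dim\ker L_k(X;w)=\dim\tilde H_k(X;\R)$.
\end{lemma}

\section{A local to global principle for incidence matrices}\label{sec:local}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $0\ne x\in\R^{X(k)}$, and let $x_\eta$ be its restriction to the $k$-faces
containing $\eta$. Expanding the squares,
\begin{equation}\label{eq:expand}
 \|Ax\|^2=\sum_{\rho}\Big(\sum_{\sigma}A_{\rho,\sigma}x_\sigma\Big)^2
 =\sum_{(\rho,\sigma,\tau)}A_{\rho,\sigma}A_{\rho,\tau}\,x_\sigma x_\tau,
\end{equation}
where the last sum is over the triples in which $\sigma,\tau\in X(k)$ are both
comparable with $\rho\in X(k-1)\cup X(k+1)$. For such a triple,
\[
 |\rho\cap\sigma\cap\tau|=
 \begin{cases}
  k+1&\text{if }\sigma=\tau\subset\rho,\\
  k&\text{otherwise.}
 \end{cases}
\]
Indeed, if $\rho\in X(k-1)$, the intersection is $\rho$; and if
$\rho\in X(k+1)$, each of $\sigma$ and $\tau$ omits one of the $k+2$ vertices of
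$\rho$.

The expansion of $\|A_\eta x_\eta\|^2$ consists of those terms of
\eqref{eq:expand} for which $\eta\subset\rho\cap\sigma\cap\tau$. Hence, when we
sum over $\eta\in X(\ell)$, every term is counted $\binom{k}{\ell+1}$ times,
except that the terms with $\sigma=\tau\subset\rho$ are counted
$\binom{k+1}{\ell+1}=\binom{k}{\ell+1}+\binom{k}{\ell}$ times. These exceptional
terms add up to $\sum_\sigma r(\sigma)x_\sigma^2$, so
\begin{equation}\label{eq:count}
 \sum_{\eta\in X(\ell)}\|A_\eta x_\eta\|^2
 =\binom{k}{\ell+1}\|Ax\|^2
 +\binom{k}{\ell}\sum_{\sigma\in X(k)}r(\sigma)x_\sigma^2 .
\end{equation}
The left side is $\hat x^{\top}B\hat x$, where
$\hat x=(x_\eta)_{\eta\in X(\ell)}$ and
$B=\bigoplus_{\eta\in X(\ell)}A_\eta^{\top}A_\eta$. Dividing by
$\|\hat x\|^2=\binom{k+1}{\ell+1}\|x\|^2$, we get
\begin{equation}\label{eq:rayleigh}
 (k+1)\,R_B(\hat x)=(k-\ell)\,R_{A^{\top}A}(x)
 +(\ell+1)\,\frac{\sum_\sigma r(\sigma)x_\sigma^2}{\|x\|^2},
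\end{equation}
and the last fraction lies between $\min r$ and $\max r$.

By Theorem~\ref{thm:minmax}, there is an $i$-dimensional subspace $U$ on which
$R_{A^{\top}A}\le\lambda_i^{\uparrow}(A^{\top}A)$. Its image under the injective
linear map $x\mapsto\hat x$ is again $i$-dimensional. Therefore, by
Theorem~\ref{thm:minmax} and \eqref{eq:rayleigh},
\[
 (k+1)\,\lup{i}{B}\le(k+1)\max_{0\ne x\in U}R_B(\hat x)
 \le(k-\ell)\,\lambda_i^{\uparrow}(A^{\top}A)+(\ell+1)\max r .
\]
Choosing instead an $i$-dimensional $U$ on which
$R_{A^{\top}A}\ge\lambda_i^{\downarrow}(A^{\top}A)$ gives
\[
 (k+1)\,\ldown{i}{B}\ge(k+1)\min_{0\ne x\in U}R_B(\hat x)
 \ge(k-\ell)\,\lambda_i^{\downarrow}(A^{\top}A)+(\ell+1)\min r .\qedhere
\]
\end{proof}

\section{Garland's method via incidence matrices}\label{sec:garland}

Throughout this section, $X$ is a simplicial complex, not necessarily pure,
$w:X\to\R_{>0}$ is arbitrary, and $0\le\ell<k\le\dim X$. The link of $\eta$
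carries the weights $w_\eta(\alpha)=w(\alpha\cup\eta)$. Let $\Delta_k(X;w)$ and
$\delta_k(X;w)$ be the maximum and the minimum, over $\sigma\in X(k)$, of the
weighted degree
\[
 \deg_w(\sigma)=\sum_{\rho\in X(k+1):\ \sigma\subset\rho}
 \frac{w(\rho)}{w(\sigma)} .
\]
We prove Theorem~\ref{thm:pure} and Corollary~\ref{cor:pure} in the following
general form. If $\eta\in X(\ell)$ lies in no $k$-face, then the matrix
$L_{k-\ell-1}(\lk(X,\eta);w_\eta)$ is empty, and $\eta$ contributes nothing to
either statement.

\begin{theorem}[Lew {\cite[Theorem 4.1]{lew}}]\label{thm:weighted}
For every $1\le i\le|X(k)|$,
\[
 (k-\ell)\,\lup{i}{L_k(X;w)}\ge
 (k+1)\,\lup{i}{\bigoplus_{\eta\in X(\ell)}L_{k-\ell-1}(\lk(X,\eta);w_\eta)}
 -(\ell+1)\,\Delta_k(X;w).
\]
\end{theorem}

\begin{corollary}[Lew {\cite[Corollary 4.2]{lew}}]\label{cor:weighted}
We have
\[
 \dim\tilde H_k(X;\R)\le\sum_{\eta\in X(\ell)}
 \left|\left\{\lambda\in\Spec\big(L_{k-\ell-1}(\lk(X,\eta);w_\eta)\big):\
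 \lambda\le\frac{\ell+1}{k+1}\,\Delta_k(X;w)\right\}\right|.
\]
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply Lemma~\ref{lem:main} to $A=A_k(X;w)$. By \eqref{eq:entry} we have
$r=\deg_w$, and by \eqref{eq:factor} the matrix $A^{\top}A$ is similar to
$L_k(X;w)$. It remains to identify the spectrum of $A_\eta^{\top}A_\eta$ for
$\eta\in X(\ell)$.

Let $C=A_{k-\ell-1}(\lk(X,\eta);w_\eta)$. The map $\alpha\mapsto\alpha\cup\eta$
takes the row and column indices of $C$ bijectively to those of $A_\eta$, and it
preserves weights. Put
$\varepsilon(\alpha)=(-1)^{|\{(v,u)\in\eta\times\alpha:\ v<u\}|}$, the usual
shuffle sign (as in \cite[Lemma 4.5]{lew}). If $\beta\in\lk(X,\eta)$ arises from
$\alpha$ by adding a vertex $u$, then
\begin{equation}\label{eq:sign}
 (\beta\cup\eta:\alpha\cup\eta)
 =(-1)^{|\{v\in\eta:\ v<u\}|}\,(\beta:\alpha)
 =\varepsilon(\alpha)\,\varepsilon(\beta)\,(\beta:\alpha).
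\end{equation}
By \eqref{eq:entry}, this says that $A_\eta=E'CE$ for diagonal matrices $E,E'$
with diagonal entries $\pm1$. Hence $A_\eta^{\top}A_\eta=E^{-1}C^{\top}CE$,
which is similar to $L_{k-\ell-1}(\lk(X,\eta);w_\eta)$ by \eqref{eq:factor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
We may assume that $b=\dim\tilde H_k(X;\R)$ is positive. Then
$\lup{b}{L_k(X;w)}=0$ by Lemma~\ref{lem:eckmann}. Theorem~\ref{thm:weighted}
with $i=b$ now shows that the $b$ smallest eigenvalues of the direct sum are all
at most $\frac{\ell+1}{k+1}\Delta_k(X;w)$.
\end{proof}

\subsection{Bounds on the largest eigenvalues}

The second half of Lemma~\ref{lem:main} gives the companion upper bound.

\begin{proposition}[See {\cite[Proposition 4.7]{lew}}]\label{prop:upper}
For every $1\le i\le|X(k)|$,
\[
 (k-\ell)\,\ldown{i}{L_k^+(X;w)}\le
 (k+1)\,\ldown{i}{\bigoplus_{\eta\in X(\ell)}L^+_{k-\ell-1}(\lk(X,\eta);w_\eta)}
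 -(\ell+1)\,\delta_k(X;w),
\]
and the same holds with total Laplacians on both sides.
\end{proposition}

\begin{proof}
For total Laplacians, use the second inequality of Lemma~\ref{lem:main} in the
proof of Theorem~\ref{thm:weighted}. For upper Laplacians, do the same after
replacing the first block of $A$, and of each $C$, by zero. This changes neither
$r$ nor the relation $A_\eta=E'CE$, and \eqref{eq:factor} then holds with the
upper Laplacian on its right side.
\end{proof}

\subsection{Particular weight functions}

\subsubsection{Constant weights}

When $w\equiv1$, the number $\deg_w(\sigma)$ counts the $(k+1)$-faces containing
$\sigma$. The three results above then concern the unweighted Laplacians, with
$\Delta_k$ and $\delta_k$ the largest and smallest degree of a $k$-face. Since
Lemma~\ref{lem:main} places no condition on signs, Theorem~\ref{thm:weighted}
and Proposition~\ref{prop:upper} also hold for the signless Laplacians, obtained
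by replacing every $(\beta:\alpha)$ by $1$. In that case $A_\eta=C$, and
\eqref{eq:sign} is not needed.

\subsubsection{Standard weights on pure complexes}

\begin{proof}[Proof of Theorem~\ref{thm:pure} and Corollary~\ref{cor:pure}]
Let $X$ be pure of dimension $d$, with standard weights $w$. For
$\eta\in X(\ell)$, the maximal faces of $\lk(X,\eta)$ are the sets
$\tau\setminus\eta$ with $\eta\subset\tau\in X(d)$. So the link is pure of
dimension $d-\ell-1$, and $w_\eta$ gives its standard weights. Next, let
$\sigma\in X(k)$. For each $d$-face $\tau\supset\sigma$, exactly $d-k$ faces
$\rho\in X(k+1)$ satisfy $\sigma\subset\rho\subset\tau$. Thus
\[
 \sum_{\rho\in X(k+1):\ \sigma\subset\rho}w(\rho)=(d-k)\,w(\sigma),
\]
and $\Delta_k(X;w)=d-k$. With these substitutions, Theorem~\ref{thm:weighted}
and Corollary~\ref{cor:weighted} are the required statements.
\end{proof}

\begin{thebibliography}{99}

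\bibitem{babson}
E.~Babson and V.~Welker.
Homological algebra and poset versions of the Garland method.
arXiv:2308.00972.

\bibitem{baccini}
F.~Baccini, F.~Geraci, and G.~Bianconi.
Weighted simplicial complexes and their representation power of higher-order
network data and topology.
arXiv:2207.04710.

\bibitem{ballmann}
W.~Ballmann and J.~\'Swi\k{a}tkowski.
On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell
complexes.
\emph{Geom. Funct. Anal.}, 7:615--645, 1997.

\bibitem{eckmann}
B.~Eckmann.
Harmonische Funktionen und Randwertaufgaben in einem Komplex.
\emph{Comment. Math. Helv.}, 17:240--255, 1945.

\bibitem{garland}
H.~Garland.
$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups.
\emph{Ann. of Math. (2)}, 97:375--423, 1973.

\bibitem{gundert}
A.~Gundert and U.~Wagner.
On eigenvalues of random complexes.
\emph{Israel J. Math.}, 216:545--582, 2016.

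\bibitem{hino}
M.~Hino and S.~Kanazawa.
Asymptotic behavior of lifetime sums for random simplicial complex processes.
\emph{J. Math. Soc. Japan}, 71:765--804, 2019.

\bibitem{horn}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}.
Cambridge University Press, second edition, 2013.

\bibitem{knill}
O.~Knill.
The Dirac operator of a graph.
arXiv:1306.2166.

\bibitem{lew}
A.~Lew.
An eigenvalue interlacing approach to Garland's method.
arXiv:2508.17279.

\bibitem{oppenheim}
I.~Oppenheim.
Local spectral expansion approach to high dimensional expanders part I: Descent
of spectral gaps.
\emph{Discrete Comput. Geom.}, 59:293--330, 2018.

\bibitem{papikian}
M.~Papikian.
On Garland's vanishing theorem for $\mathrm{SL}_n$.
\emph{Eur. J. Math.}, 2:579--613, 2016.

\end{thebibliography}

\end{document}
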